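# The Relationship Between Higher Commutators in Taylor Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract**

We define a commutator of each arity by extending the operations of an algebra over a free group. In arity two it coincides with the linear commutator. We show that in a variety satisfying a nontrivial idempotent Mal'cev condition it equals the symmetric term condition commutator, in every arity and at every tuple of congruences. It follows that the supernilpotent algebras of such a variety are subreducts of supernilpotent expanded groups of the same class. We also show that free groups cannot be replaced by free abelian groups in any arity greater than two.

## 1 Introduction

A commutator defined by a term condition is convenient for calculation, but its definition says little about the structure of the algebras on which it vanishes. For the binary commutator the missing information was supplied by Kearnes and Szendrei [7]. They extend the operations of an algebra $\mathbf A$ multilinearly over the free affine abelian group on $A$, compute the commutator in the resulting Mal'cev algebra, and restrict it to $A$. The outcome is the linear commutator. Their main theorem identifies it with the symmetric term condition commutator in every Taylor variety, that is, in every variety satisfying a nontrivial idempotent Mal'cev condition. In particular, abelian Taylor algebras are quasi–affine.

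Commutators of higher arity were introduced by Bulatov [3]. Their theory was developed for Mal'cev varieties by Aichinger and Mudrinski [1] and Opršal [12], and for congruence modular varieties by Moorhead [9]. In this theory the place of the abelian algebras is taken by the supernilpotent algebras, which in general need not even be nilpotent [8].

The closest earlier work on Taylor varieties is Moorhead's paper [10]. It introduces higher dimensional congruences and an associated "hypercommutator", and proves that in a Taylor variety the hypercommutator agrees with the term condition commutator when all arguments are equal. From this it deduces that supernilpotent Taylor algebras are nilpotent. Agreement at arbitrary arguments is proved for congruence modular varieties in [11]. Two features of the binary theorem have no counterpart in [10]. The binary theorem allows different congruences as arguments, and it realizes the commutator inside a Mal'cev algebra.

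In this paper we obtain both features in every arity. We replace the free abelian group in the construction of [7] by a free group, and call the result the group commutator. In arity two the group commutator of any algebra is its linear commutator (Theorem 2.6). Our main result, Theorem 4.3, says that the symmetric commutator, the hypercommutator and the group commutator coincide throughout any Taylor variety. Thus its binary case is the theorem of Kearnes and Szendrei. The change of groups is necessary, since the corresponding statement for the linear commutator is false in each arity $n\geq 3$, even for expanded groups.

The main step is Theorem 3.4, which says that every higher dimensional congruence of a Taylor algebra is the restriction of one on its Mal'cev extension. The consequences of the main theorem include the following. (i) A Taylor algebra is $k$–step supernilpotent if and only if it is a subreduct of a $k$–step supernilpotent expansion of a group of nilpotence class at most $k$. (ii) For $k=2$ the group can be taken to be abelian, and for $k\geq 3$ it cannot in general. (iii) In a variety with a difference term Bulatov's commutator is itself symmetric and equal to the group commutator.

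## 2 Several Higher Commutators

An $n$–**cube** over a set $A$ is a function $c\colon\{0,1\}^n\to A$, $\omega\mapsto c_\omega$. The set of $n$–cubes is written $A^{2^n}$. The vertex $(1,\dots,1)$ is the **top** vertex. We write $\hat a$ for the constant cube with value $a$, and $(a,\dots,a,b)$ for the cube with value $b$ at the top and $a$ elsewhere.

A $j$–**edge** is a pair of vertices which differ only in coordinate $j$, listed with $\omega_j=0$ first. The $j$–edges of a cube are the corresponding pairs of values. The **top $j$–edge** is the one containing the top vertex. A cube is $j$–**flat** if it does not depend on $\omega_j$. Given $j$–flat cubes $x$ and $y$, let $\langle x,y\rangle_j$ be the cube which agrees with $x$ where $\omega_j=0$ and with $y$ where $\omega_j=1$. Every cube has a unique expression $c=\langle d_j^0c,d_j^1c\rangle_j$, and we call the $j$–flat cubes $d_j^0c$ and $d_j^1c$ **faces** of $c$. Each $R\subseteq A^{2^n}$ determines a binary relation $R_j$ on $j$–flat cubes by
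$$x\;R_j\;y\iff\langle x,y\rangle_j\in R.$$
The next definition is from [10], except that we insist on the presence of all constant cubes.

**Definition 2.1** An $n$–**tolerance** of $\mathbf A$ is a subuniverse $R$ of $\mathbf A^{2^n}$ which contains the constant cubes and in which $x\,R_j\,y$ implies $x\,R_j\,x$ and $y\,R_j\,x$, for each $j$. It is an $n$–**congruence** if each $R_j$ is also transitive.

For $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_n)\in\mathrm{Con}(\mathbf A)^n$, where $n\geq2$, let $M(\boldsymbol\alpha)$ be the subuniverse of $\mathbf A^{2^n}$ generated by the cubes $\langle\hat a,\hat b\rangle_j$ with $(a,b)\in\alpha_j$ and $1\leq j\leq n$. Let $\Delta(\boldsymbol\alpha)$ be the least $n$–congruence containing $M(\boldsymbol\alpha)$.

The generating set of $M(\boldsymbol\alpha)$ is closed under taking faces and under reflecting a coordinate, so $M(\boldsymbol\alpha)$ is an $n$–tolerance. The cubes whose $j$–edges lie in $\alpha_j$ for all $j$ form an $n$–congruence, so every member of $\Delta(\boldsymbol\alpha)$ has this property.

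Say that $R\subseteq A^{2^n}$ is $j$–**central modulo** $\delta$ if the top $j$–edge of a cube in $R$ lies in $\delta$ whenever all of its other $j$–edges do.

**Definition 2.2** The **commutator** $[\boldsymbol\alpha]$ is the least congruence modulo which $M(\boldsymbol\alpha)$ is $n$–central. The **symmetric commutator** $[\boldsymbol\alpha]_s$ is the least congruence modulo which $M(\boldsymbol\alpha)$ is $j$–central for every $j$. The **hypercommutator** $[\boldsymbol\alpha]_h$ is the least congruence modulo which $\Delta(\boldsymbol\alpha)$ is $j$–central for every $j$.

It is shown in [10] that a single direction $j$ suffices in the definition of the hypercommutator. All three operations are monotone, and $[\theta,\dots,\theta]=[\theta,\dots,\theta]_s$. An algebra is $k$–**step supernilpotent** if its $(k+1)$–ary commutator $[1,\dots,1]$ is $0$.

Call $R$ **rigid** if any two of its members which agree off the top vertex are equal. A rigid $n$–tolerance is $j$–central modulo $0$ for every $j$, as one sees by comparing $c$ with $d_j^0c$.

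We now construct the Mal'cev extension. Let $F(A)$ be the free group on the set $A$, and let $A^\#$ be the closure of $A$ in $F(A)$ under $p(x,y,z)=xy^{-1}z$. Its elements are the products $a_1a_2^{-1}a_3\cdots a_{2k-1}$ with all $a_i\in A$. Every function $A\to A^\#$ extends uniquely to an endomorphism of $\langle A^\#;p\rangle$.

We extend an operation $q$ on $A$ to an operation $q^\#$ on $A^\#$ by recursion on its arity. If $q$ is nullary, then $q^\#=q$. Otherwise let $q_a$ be obtained by putting $a\in A$ in the first argument of $q$. For each $\mathbf y$, define $x\mapsto q^\#(x,\mathbf y)$ to be the $p$–endomorphism extending $a\mapsto(q_a)^\#(\mathbf y)$. Thus
$$x\mapsto q^\#(a_1,\dots,a_{l-1},x,\mathbf y)\ \text{ preserves $p$ whenever }a_1,\dots,a_{l-1}\in A.\tag{2.1}$$
Let $\mathbf A^\#$ be the algebra on $A^\#$ whose operations are $p$ and the extensions of the basic operations of $\mathbf A$. Then $\mathbf A$ is a **subreduct** of $\mathbf A^\#$, meaning a subalgebra of a reduct. For $R\subseteq A^I$, let $R^\#$ be the closure of $R$ under $p$ in $(A^\#)^I$.

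**LEMMA 2.3** *Let $\mathbf A$ be any algebra.*

(1) *If $R$ is a subuniverse of $\mathbf A^I$, then $R^\#$ is a subuniverse of $(\mathbf A^\#)^I$.*

(2) *If $\alpha\in\mathrm{Con}(\mathbf A)$, then $\alpha^\#\in\mathrm{Con}(\mathbf A^\#)$. Moreover $1^\#=1$.*

(3) $M(\alpha_1^\#,\dots,\alpha_n^\#)=M(\boldsymbol\alpha)^\#$.

**Proof:** For (1), we show by downward induction on $l$ that $q^\#$ takes a value in $R^\#$ when its first $l$ arguments are in $R$ and the rest are in $R^\#$. This is clear when $l$ is the arity of $q$. Assume it for $l$, and fix $c_1,\dots,c_{l-1}\in R$ and a tuple $\mathbf y$ from $R^\#$. The map $x\mapsto q^\#(c_1,\dots,c_{l-1},x,\mathbf y)$ sends $R$ into $R^\#$. It preserves $p$ by (2.1), so it sends $R^\#$ into $R^\#$.

By (1), $\alpha^\#$ is a reflexive compatible relation of a Mal'cev algebra, and hence a congruence. The $1^\#$–class containing $A$ is closed under $p$, so it is $A^\#$. This proves (2).

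The right side of (3) is a subuniverse by (1), and it contains the generators of the left side. The left side contains $M(\boldsymbol\alpha)$ and is closed under $p$. $\square$

The construction and the lemma remain valid with the free abelian group $\mathbb ZA$ in place of $F(A)$. In that case we write $*$ in place of $\#$, and obtain the algebra $\mathbf A^*$ and the congruences $\alpha^*$ of [7].

**Definition 2.4** The **group commutator** and the **linear commutator** of $\boldsymbol\alpha$ are
$$[\boldsymbol\alpha]_g=[\alpha_1^\#,\dots,\alpha_n^\#]\big|_A\qquad\text{and}\qquad[\boldsymbol\alpha]_\ell=[\alpha_1^*,\dots,\alpha_n^*]\big|_A.$$

For an $n$–cube $c$ put $\partial c=\sum_\omega(-1)^{n-|\omega|}c_\omega\in\mathbb ZA$, where $|\omega|=\sum_j\omega_j$. Let $J(\boldsymbol\alpha)$ be the subgroup of $\mathbb ZA$ generated by all $\partial c$ with $c\in M(\boldsymbol\alpha)$. Part (1) of the next lemma is an instance of Opršal's description [12] of commutators in Mal'cev algebras. For $n=2$, part (2) is Lemma 2.6 (5) of [7].

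**LEMMA 2.5** *Let $\mathbf A$ be any algebra and let $a,b\in A$.*

(1) *$(a,b)\in[\boldsymbol\alpha]_g$ if and only if $(a,\dots,a,b)\in M(\boldsymbol\alpha)^\#$.*

(2) *$(a,b)\in[\boldsymbol\alpha]_\ell$ if and only if $b-a\in J(\boldsymbol\alpha)$.*

(3) $[\boldsymbol\alpha]\leq[\boldsymbol\alpha]_s\leq[\boldsymbol\alpha]_h\leq[\boldsymbol\alpha]_g\leq[\boldsymbol\alpha]_\ell\leq\alpha_1\wedge\dots\wedge\alpha_n$.

**Proof:** Write $M=M(\boldsymbol\alpha)$, and let $\delta$ consist of the pairs $(u,v)$ with $(u,\dots,u,v)\in M^\#$. This is a reflexive compatible relation of $\mathbf A^\#$, hence a congruence. By Lemma 2.3 (3) it is contained in $[\alpha_1^\#,\dots,\alpha_n^\#]$. To prove (1) it suffices to show that $M^\#$ is $j$–central modulo $\delta$ for every $j$.

Suppose that $c\in M^\#$, $c_\omega=u$ and $(u,v)\in\delta$. By reflecting coordinates we find that the cube $z$ with value $v$ at $\omega$ and $u$ elsewhere is in $M^\#$. The cube $p(c,\hat u,z)$ is $c$ with its value at $\omega$ changed to $v$. So values may be changed within their $\delta$–classes without leaving $M^\#$.

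Now let $c\in M^\#$ have top $j$–edge $(u,v)$ and all other $j$–edges in $\delta$. We may change $c$ so that the other $j$–edges are constant. Then $p(\hat u,d_j^0c,c)=(u,\dots,u,v)$, so $(u,v)\in\delta$. This proves (1).

The same argument shows that $(a,b)\in[\boldsymbol\alpha]_\ell$ if and only if $(a,\dots,a,b)\in M^*$. Here $M^*$ consists of the integer combinations of members of $M$ whose coefficients sum to $1$. Applying $\partial$ gives the forward implication of (2). For the converse, note that for $c\in M$ the cube
$$(1-d_1^0)\cdots(1-d_n^0)\,c=(0,\dots,0,\partial c)$$
is a combination of members of $M$ whose coefficients sum to $0$. Add suitable multiples of such cubes to $\hat a$.

In (3) the first two inequalities are immediate. The identity
$$\langle x,z\rangle_j=p(\langle x,y\rangle_j,\langle y,y\rangle_j,\langle y,z\rangle_j)$$
shows that $M^\#$ is an $n$–congruence of $\mathbf A^\#$. Hence it contains $\Delta(\boldsymbol\alpha)$, and the third inequality follows from the centrality proved above. The homomorphism $F(A)\to\mathbb ZA$ carries $M^\#$ into $M^*$, which gives the fourth. The last holds because $J(\boldsymbol\alpha)$ vanishes in $\mathbb Z(A/\alpha_j)$. $\square$

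It is useful to translate the group commutator into the language of normal subgroups. Fix $a\in A$ and let $C$ be its class modulo $\alpha_1\vee\dots\vee\alpha_n$. Under the multiplication $p(x,a,y)$ the set $G=C^\#$ is a free group with basis $C-\{a\}$ and identity element $1=a$. Put
$$H=\big(M(\boldsymbol\alpha)\cap C^{2^n}\big)^\#,\qquad K=\{g\in G\mid(1,\dots,1,g)\in H\}.\tag{2.2}$$
Then $H$ is a subgroup of $G^{2^n}$ which contains the constant cubes and is closed under faces. So $K$ is normal in $G$. If $b\in C\cap K$, then $(a,b)\in[\boldsymbol\alpha]_g$.

Applying the maps $c\mapsto c\,(d_j^0c)^{-1}$ for $j=1,\dots,n$ in succession turns any $c\in H$ into a cube $(1,\dots,1,\kappa(c))$. The element $\kappa(c)\in K$ is a product of the $c_\omega$ with exponents $(-1)^{n-|\omega|}$.

Suppose that $(a,b)\in[\boldsymbol\alpha]_\ell$. Then $b\in C$. Each cube in $M(\boldsymbol\alpha)$ has all or none of its values in $C$, so $b-a$ is an integer combination of sums $\partial c$ with $c\in M(\boldsymbol\alpha)\cap C^{2^n}$. The homomorphism $G\to\mathbb ZC$ which sends $x\in C$ to $x-a$ has the derived group $G'$ as its kernel, and for these cubes it sends $\kappa(c)$ to $\partial c$. Therefore
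$$(a,b)\in[\boldsymbol\alpha]_\ell\ \Longrightarrow\ b\in KG'.\tag{2.3}$$

**THEOREM 2.6** *Every algebra satisfies $[\alpha_1,\alpha_2]_g=[\alpha_1,\alpha_2]_\ell$.*

**Proof:** Let $(a,b)\in[\alpha_1,\alpha_2]_\ell$. In the notation above, we show that $b\in K$.

Let $N_j$ be the normal subgroup of $G$ generated by the elements $xy^{-1}$ with $(x,y)\in\alpha_j\cap C^2$, and put $Z=N_1\cap N_2$. The group $G/N_j$ is free on the $\alpha_j$–classes in $C$ other than that of $a$. Since $C$ is a single class of $\alpha_1\vee\alpha_2$, we have $G=N_1N_2$.

The two ends of a $j$–edge of a cube in $H$ are congruent modulo $N_j$, so $K\leq Z$. Also $\langle\hat1,\hat g\rangle_j\in H$ for all $g\in N_j$, and taking commutators of such cubes gives $[N_1,N_2]\leq K$. We have $b\in Z$ by Lemma 2.5 (3), so (2.3) gives $b\in K(Z\cap G')$. It remains to show that $Z\cap G'\leq[N_1,N_2]$.

The surjections $N_1\to G/N_2$ and $N_2\to G/N_1$ have homomorphic sections $\sigma_1$ and $\sigma_2$, since their targets are free. Calculate modulo $[N_1,N_2]$. Then $Z$ is central, and $\sigma(g)=\sigma_1(gN_2)\sigma_2(gN_1)$ defines a homomorphism which is trivial on $Z$ and satisfies $\sigma(g)\equiv g$ modulo $Z$. Hence $g\mapsto g\,\sigma(g)^{-1}$ is a homomorphism from $G$ to the abelian group $Z/[N_1,N_2]$. It kills $G'$ and restricts to the natural map on $Z$, which proves the inclusion. $\square$

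## 3 A Sufficient Condition For $R^\#\cap A^{2^n}=R$

For an $m$–ary operation $f$, write $f_i(x,\mathbf w)$ for the result of putting $x$ in the $i$–th place and the entries of $\mathbf w$, in order, in the others. An idempotent term $f$ is a **Taylor term** if for each $i\leq m$ it satisfies an identity
$$f_i(x,\mathbf u_i(x,y))=f_i(y,\mathbf v_i(x,y)),\tag{3.1}$$
where $\mathbf u_i(x,y)$ and $\mathbf v_i(x,y)$ are tuples of variables from $\{x,y\}$. A **Taylor algebra** is an algebra with such a term. The varieties with a Taylor term are exactly those satisfying a nontrivial idempotent Mal'cev condition ([16]; see Lemma 4.3 of [7] and the remark after it).

In this section we show that an $n$–congruence $R$ of a Taylor algebra acquires no new cubes over $A$ when it is closed under $p$. For Mal'cev algebras this follows from known results. A Mal'cev operation generates operations which obey the cancellation rules of alternating group words. These are the Catalan polymorphisms of [2], and the connection between Mal'cev operations and free groups appears earlier in Sipacheva's work [15].

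A Taylor algebra need not have such operations. Instead we construct pairs of terms which agree on one more pattern of cancellation at each step, somewhat as one fills a horn in a simplicial group. The first lemma supplies the order in which to treat the patterns.

Fix $k\geq 1$. By a **matching** we mean a partition $\pi$ of $\{1,\dots,2k\}$ into pairs, no two of which have the form $\{i,i'\},\{j,j'\}$ with $i<j<i'<j'$. Write $\pi(i)$ for the partner of $i$. The smaller member of a pair is an **opener** and the larger is a **closer**. Put
$$Z_\pi=\{\mathbf a\in A^{2k}\mid a_i=a_{\pi(i)}\text{ for all }i\}.$$
If $a_1a_2^{-1}\cdots a_{2k-1}a_{2k}^{-1}=1$ in $F(A)$, then $\mathbf a\in Z_\pi$ for some $\pi$: pair the letters which are deleted together in a reduction of the word.

Define $r_\pi\colon A^{2k}\to Z_\pi$ by
$$r_\pi(\mathbf a)_i=a_{\min(i,\pi(i))}.$$
This map is the identity on $Z_\pi$. It does not depend on $a_{2k}$, since $2k$ is always a closer.

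The **code** of a matching is the word with $1$ at the openers and $0$ at the closers. It determines the matching, because each closer is paired with the latest opener before it that is still unmatched. We order matchings lexicographically by their codes.

**LEMMA 3.1** *If $\sigma<\pi$, then $r_\pi(Z_\sigma)\subseteq Z_\tau$ for some $\tau<\pi$.*

**Proof:** Let $j$ be the first place where the codes differ. It is a closer of $\sigma$ and an opener of $\pi$. Put $i=\sigma(j)$. The two matchings have the same pairs inside $\{1,\dots,j-1\}$. Hence $\pi$ matches the places strictly between $i$ and $j$ among themselves, and
$$i<j<\pi(j)<\pi(i).$$
It follows that $\pi$ also matches the places strictly between $\pi(j)$ and $\pi(i)$ among themselves. We therefore obtain a matching $\tau$ by replacing the pairs $\{i,\pi(i)\}$ and $\{j,\pi(j)\}$ with $\{i,j\}$ and $\{\pi(j),\pi(i)\}$. Its code first differs from that of $\pi$ at $j$, so $\tau<\pi$.

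If $\mathbf a\in Z_\sigma$, then $a_i=a_j$. The tuple $r_\pi(\mathbf a)\in Z_\pi$ has this common value at all four places $i,j,\pi(j),\pi(i)$, so it lies in $Z_\tau$. $\square$

Now let $R$ be an $n$–congruence of $\mathbf A$, with $n\geq1$. The relation $\theta_j=\{(a,b)\mid\hat a\,R_j\,\hat b\}$ is a congruence of $\mathbf A$. By taking faces in the other directions we see that it contains all $j$–edges of members of $R$. Put $\theta=\theta_1\vee\dots\vee\theta_n$. Each member of $R$ takes its values in one $\theta$–class. For a $\theta$–class $C$ let $R_C=R\cap C^{2^n}$.

Call a cube a **shell** if all of its $2n$ faces belong to $R$. The shells form a subuniverse containing $R$.

**LEMMA 3.2** *Let $w$ be a shell, $t(x,\mathbf y)$ a term and $C$ a $\theta$–class. If $t(w,\mathbf c)\in R$ for one tuple $\mathbf c$ from $R_C$, then $t(w,\mathbf c)\in R$ for every tuple $\mathbf c$ from $R_C$.*

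**Proof:** Fix $j$, and write $w^e=d_j^ew$ and $\mathbf c^e=d_j^e\mathbf c$. Since $w^1\in R$, we have $t(w^1,\mathbf c)\in R$, which says that $t(w^1,\mathbf c^0)\;R_j\;t(w^1,\mathbf c^1)$. As $R_j$ is symmetric and transitive,
$$t(w^0,\mathbf c^0)\;R_j\;t(w^1,\mathbf c^1)\iff t(w^0,\mathbf c^0)\;R_j\;t(w^1,\mathbf c^0).$$
Together with the same argument for the other face, this gives
$$t(w,d_j^0\mathbf c)\in R\iff t(w,\mathbf c)\in R\iff t(w,d_j^1\mathbf c)\in R.$$
Using this for each $j$, we may replace $\mathbf c$ by a tuple $\hat{\mathbf a}$ of constant cubes with values in $C$. Using it for $\mathbf c=\langle\hat{\mathbf a},\hat{\mathbf b}\rangle_j$, we may replace $\mathbf a$ by any tuple $\mathbf b$ which is coordinatewise $\theta_j$–related to it. Finitely many such replacements connect any two tuples from $C$. $\square$

**LEMMA 3.3** *Let $f$ be an idempotent $m$–ary term and let $w$ be a shell with values in the $\theta$–class $C$. Suppose that for each $i\leq m$ there is a tuple $\mathbf c_i$ from $R_C$ with $f_i(w,\mathbf c_i)\in R$. Then $w\in R$.*

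**Proof:** Write $w=\langle x,y\rangle_1$, so that $x,y\in R_C$. By Lemma 3.2 the cube $f(y,\dots,y,w,x,\dots,x)$ is in $R$ for each position of $w$. Hence
$$x=f(x,\dots,x)\;R_1\;f(y,x,\dots,x)\;R_1\cdots R_1\;f(y,\dots,y)=y,$$
and transitivity gives $w\in R$. $\square$

**THEOREM 3.4** *If $R$ is an $n$–congruence of a Taylor algebra $\mathbf A$, then $R^\#\cap A^{2^n}=R$.*

**Proof:** We use induction on $n$. For $n=0$ we have $R=A$. Let $n\geq1$ and $w\in R^\#\cap A^{2^n}$, say
$$w=c_1c_2^{-1}c_3\cdots c_{2k-1},\qquad c_i\in R,\tag{3.2}$$
where the product is computed in $F(A)$ at each vertex. The $j$–flat members of $R$ may be regarded as an $(n-1)$–congruence. Taking faces in (3.2) and applying the induction hypothesis shows that $w$ is a shell.

The homomorphism $F(A)\to F(A/\theta)$ makes every $c_i$ constant, so the values of $w$ lie in one $\theta$–class $C$. Choose $o\in C$. Apply to (3.2) the endomorphism of $F(A)$ which fixes $C$ and sends the rest of $A$ to $o$. It fixes $w$, and sends each $c_i$ to itself or to $\hat o$. We may therefore assume that every $c_i$ lies in $R_C$.

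Put $\mathbf c=(c_1,\dots,c_{2k-1},w)$, and let $\pi_1<\dots<\pi_L$ be all the matchings. By (3.2), the tuple of values of $\mathbf c$ at any vertex lies in $Z_{\pi_1}\cup\dots\cup Z_{\pi_L}$.

Let $f$ be a Taylor term. For the rest of the proof all terms are built from $f$ and the variables $x_1,\dots,x_{2k}$. For any such term $s$, the cube $s(\mathbf c)$ is a shell with values in $C$. It belongs to $R_C$ if $x_{2k}$ does not occur in $s$.

Call a pair of terms $(s,t)$ $l$–**good** if $x_{2k}$ does not occur in $t$, and $s$ and $t$ agree on $Z_{\pi_1}\cup\dots\cup Z_{\pi_l}$. We prove by downward induction on $l$ that
$$(s,t)\text{ is $l$–good}\ \Longrightarrow\ s(\mathbf c)\in R.\tag{3.3}$$
This suffices, because $(x_{2k},x_1)$ is $0$–good.

If $l=L$, then $s(\mathbf c)=t(\mathbf c)\in R$. Let $(s,t)$ be $l$–good with $l<L$, and put $\pi=\pi_{l+1}$. The composites $s'=s\circ r_\pi$ and $t'=t\circ r_\pi$ are terms in which $x_{2k}$ does not occur. For each $i\leq m$ define
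$$s_i=f_i(s,\mathbf u_i(s',t')),\qquad t_i=f_i(t,\mathbf v_i(s',t')).$$
On $Z_\pi$ we have $s'=s$ and $t'=t$, so $s_i=t_i$ there by (3.1). On $Z_\sigma$ with $\sigma<\pi$ we have $s=t$ by assumption, and $s'=t'$ by Lemma 3.1. So the corresponding arguments of $f$ in $s_i$ and $t_i$ agree there, and again $s_i=t_i$.

Thus $(s_i,t_i)$ is $(l+1)$–good, and the induction hypothesis gives
$$f_i\big(s(\mathbf c),\mathbf u_i(s'(\mathbf c),t'(\mathbf c))\big)\in R\qquad(1\leq i\leq m).$$
Both $s'(\mathbf c)$ and $t'(\mathbf c)$ lie in $R_C$. Lemma 3.3 now yields $s(\mathbf c)\in R$, which proves (3.3). $\square$

## 4 Commutators In Taylor Varieties

Theorem 3.4 reduces questions about the group commutator to questions about $\Delta(\boldsymbol\alpha)$. We now pass from the term condition to $\Delta(\boldsymbol\alpha)$, and then collect the consequences.

As in [10], we reach $\Delta(\boldsymbol\alpha)$ by taking transitive closures one direction at a time. The property we carry along is rigidity. Our use of the Taylor term never interchanges two directions, which is why the $\alpha_j$ may be different. It is modelled on Lemma 4.4 of [7], from which we also take the following observation about an idempotent $m$–ary operation $f$:
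$$\text{if }a\neq b,\text{ then }f_i(a,\mathbf g)\neq f_i(b,\mathbf g)\text{ for some }i\text{ and some }\mathbf g\in\{a,b\}^{m-1}.\tag{4.1}$$
To see this, change $f(a,\dots,a)$ into $f(b,\dots,b)$ one argument at a time.

**LEMMA 4.1** *If $\mathbf A$ is a Taylor algebra and $[\boldsymbol\alpha]_s=0$, then $M=M(\boldsymbol\alpha)$ is rigid.*

**Proof:** Let $U$ be the set of pairs $(a,b)$ which occur as the top values of cubes $x,y\in M$ that agree off the top. Then $U$ is closed under unary polynomials. It is contained in each $\alpha_j$, since the top $j$–edges of $x$ and $y$ begin with the same element. We must show that $U$ is the equality relation.

We first prove the following.

> If $(a,b)\in U$, $i\leq m$ and $j\leq n$, then $f_i(a,\mathbf h)=f_i(b,\mathbf h)$ for some tuple $\mathbf h$ from the $\alpha_j$–class of $a$.

Write the two witnessing cubes as $x=\langle x',x''\rangle_j$ and $y=\langle x',y''\rangle_j$. The relation $M_j$ is compatible with $f$, and it contains $(x',y'')$ and all of $\{x',x''\}^2$. Therefore
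$$f_i(x'',\mathbf v_i(x',x''))=f_i(x',\mathbf u_i(x',x''))\;\;M_j\;\;f_i(y'',\mathbf v_i(x',x'')).$$
The cubes $x''$ and $y''$ agree off the top $j$–edge. So the displayed relation gives a member of $M$ whose $j$–edges are constant, except possibly for the top one. By $j$–centrality the top one is constant too. Take $\mathbf h$ to be the tuple of top values of $\mathbf v_i(x',x'')$.

For $0\leq l\leq n-1$, let $T_l$ be the set of top $n$–edges of those $z\in M$ such that

- $z$ is $j$–flat for $l<j<n$, and
- the $n$–edges of $z$ are constant wherever one of $\omega_1,\dots,\omega_l$ is $0$.

We have $U\subseteq\alpha_n\subseteq T_0$, while $T_{n-1}$ is the equality relation by $n$–centrality. If the lemma fails, there is a largest $l$ for which $U\cap T_l$ contains a pair $(a,b)$ with $a\neq b$, and $l<n-1$.

Let $z$ witness $(a,b)\in T_l$, and put $j=l+1$. Choose $i$ and $\mathbf g$ by (4.1), and then choose $\mathbf h$ by the statement above. The tuples $\mathbf g$ and $\mathbf h$ are $\alpha_j$–related, so
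$$f_i(z,\langle\hat{\mathbf h},\hat{\mathbf g}\rangle_j)\in M.$$
This cube is flat in each direction strictly between $j$ and $n$. Its $n$–edges are constant wherever one of $\omega_1,\dots,\omega_l$ is $0$. Where these coordinates are all $1$ and $\omega_j=0$, its $n$–edge is $(f_i(a,\mathbf h),f_i(b,\mathbf h))$, which is also constant.

Hence its top $n$–edge $(f_i(a,\mathbf g),f_i(b,\mathbf g))$ lies in $U\cap T_{l+1}$. The entries of this pair are distinct, contrary to the choice of $l$. $\square$

**LEMMA 4.2** *If $\mathbf A$ is a Taylor algebra and $M(\boldsymbol\alpha)$ is rigid, then $\Delta(\boldsymbol\alpha)$ is rigid.*

**Proof:** Given an $n$–tolerance $R$ and a direction $j$, let $R'$ consist of the cubes $\langle x,y\rangle_j$ with $(x,y)$ in the transitive closure of $R_j$. This is again an $n$–tolerance. Indeed, $R_j$–chains can be padded to a common length and combined by any operation, and faces and reflections in the other directions carry chains to chains.

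Starting from $M(\boldsymbol\alpha)$ and cycling through the directions, we obtain an increasing sequence of $n$–tolerances with union $\Delta(\boldsymbol\alpha)$. It is therefore enough to show that $R'$ is rigid whenever $R$ is rigid and $M(\boldsymbol\alpha)\subseteq R\subseteq\Delta(\boldsymbol\alpha)$.

Suppose that $\langle x,z\rangle_j$ and $\langle x,z'\rangle_j$ are members of $R'$ which differ exactly at the top. Then there is a chain
$$z=z_0\;R_j\;z_1\;R_j\cdots R_j\;z_r=z'$$
whose ends agree off the top $j$–edge and have distinct values $a$ and $b$ on it. Among all chains whose ends are related in this way, choose one with $r$ least. Then $r\geq2$, for otherwise $\langle z,z'\rangle_j$ and $\langle z,z\rangle_j$ would violate the rigidity of $R$.

Choose $i$ and $\mathbf g$ by (4.1), and put $P(y)=f_i(y,\mathbf v_i(z_1,z_2))$. The map $P$ preserves $R_j$. Moreover, by (3.1),
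$$P(z_0)\;\;R_j\;\;f_i(z_1,\mathbf u_i(z_1,z_2))=P(z_2).$$
So $P(z)$ and $P(z')$ are joined by a chain of length $r-1$. They agree off the top $j$–edge, and hence they are equal by the minimality of $r$. Thus $f_i(a,\mathbf h)=f_i(b,\mathbf h)$, where $\mathbf h$ is the tuple of top values of $\mathbf v_i(z_1,z_2)$.

The top values of $z_0,\dots,z_r$ lie in one $\alpha_j$–class, so $\mathbf g$ and $\mathbf h$ are $\alpha_j$–related. It follows that
$$f_i(z,\langle\hat{\mathbf h},\hat{\mathbf g}\rangle_j)\qquad\text{and}\qquad f_i(z',\langle\hat{\mathbf h},\hat{\mathbf g}\rangle_j)$$
belong to $R$. They differ exactly at the top, a contradiction. $\square$

We can now prove the main theorem. By Theorem 2.6, its binary case is Corollary 4.5 of [7]. For $\alpha_1=\dots=\alpha_n$, its first equality is Theorem 4.9 of [10].

**THEOREM 4.3** *Let $\mathcal V$ satisfy a nontrivial idempotent Mal'cev condition. Then for every $n\geq2$,*
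$$\mathcal V\models[\alpha_1,\dots,\alpha_n]_s=[\alpha_1,\dots,\alpha_n]_h=[\alpha_1,\dots,\alpha_n]_g.$$

**Proof:** Let $\mathbf A\in\mathcal V$ and put $\delta=[\boldsymbol\alpha]_s$. By Lemma 2.5 (3) we need only show that $[\boldsymbol\alpha]_g\leq\delta$. If $(a,b)\in[\boldsymbol\alpha]_g$, then
$$(a,\dots,a,b)\in M(\boldsymbol\alpha)^\#\subseteq\Delta(\boldsymbol\alpha)^\#,$$
so this cube lies in $\Delta(\boldsymbol\alpha)$ by Theorem 3.4.

Write $\boldsymbol\alpha/\delta=(\alpha_1/\delta,\dots,\alpha_n/\delta)$. The natural map $\mathbf A\to\mathbf A/\delta$ carries $M(\boldsymbol\alpha)$ onto $M(\boldsymbol\alpha/\delta)$, so $[\boldsymbol\alpha/\delta]_s=0$. By Lemmas 4.1 and 4.2, $\Delta(\boldsymbol\alpha/\delta)$ is rigid. The natural map also carries $\Delta(\boldsymbol\alpha)$ into $\Delta(\boldsymbol\alpha/\delta)$, since the inverse image of an $n$–congruence is an $n$–congruence. Comparing the image of $(a,\dots,a,b)$ with that of $\hat a$ gives $(a,b)\in\delta$. $\square$

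**COROLLARY 4.4** *Let $\mathbf A$ be a Taylor algebra and let $k\geq1$. The following are equivalent.*

(1) *$\mathbf A$ is $k$–step supernilpotent.*

(2) *$\mathbf A$ is a subreduct of a $k$–step supernilpotent algebra $\mathbf B$ which is an expansion of a group of nilpotence class at most $k$.*

*If $\mathbf A$ is finite, then $\mathbf B$ may be chosen finite.*

**Proof:** Supernilpotence passes to subreducts, so (2) implies (1). Assume (1), let $\delta$ be the $(k+1)$–ary commutator $[1,\dots,1]$ of $\mathbf A^\#$, and put $\mathbf B=\mathbf A^\#/\delta$. This algebra is $k$–step supernilpotent. By Lemma 2.3 (2) and Theorem 4.3 we have $\delta|_A=0$, so $\mathbf A$ embeds in a reduct of $\mathbf B$.

Choose $o\in A$ and adjoin the group operations $p(x,o,y)$, $p(o,x,o)$ and $o$. They are polynomials, so they do not change any commutator. For $g_1,\dots,g_{k+1}\in B$, the iterated group commutator of the cubes $\langle\hat o,\hat g_j\rangle_j$ is $(o,\dots,o,g)$, where $g$ is the iterated group commutator of the $g_j$. Hence $g=o$, and the group has class at most $k$.

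Suppose that $A$ is finite. Then $B$ is a finitely generated nilpotent group, so it is residually finite. For a suitable $e\geq1$ the elements of $A$ remain distinct modulo the subgroup $B^e$ generated by all $e$–th powers, and $B/B^e$ is finite.

By (2.1), fixing all but one argument of an operation $q^\#$ yields a map obtained from $p$–endomorphisms by applying $p$ pointwise. Each $p$–endomorphism is a group endomorphism followed by a translation. Therefore congruence modulo the subgroup generated by $e$–th powers is a congruence of $\mathbf A^\#$, and it induces a congruence of $\mathbf B$ with quotient group $B/B^e$. This quotient serves in (2), because homomorphic images of $k$–step supernilpotent Mal'cev algebras are $k$–step supernilpotent [1]. $\square$

Theorem 4.13 of [10] states that the inequality below holds for the hypercommutator of any algebra. Theorem 4.3 transfers it to the symmetric commutator.

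**COROLLARY 4.5** *For $1\leq l\leq n-2$, every Taylor algebra satisfies*
$$\big[\alpha_1,\dots,\alpha_l,[\alpha_{l+1},\dots,\alpha_n]_s\big]_s\leq[\alpha_1,\dots,\alpha_n]_s.$$

Recall that $t$ is a **difference term** for $\mathcal V$ if $\mathcal V\models t(x,x,y)=y$ and $t(b,a,a)\equiv b$ modulo $[\mu,\mu]$ whenever $(a,b)$ lies in a congruence $\mu$ of a member of $\mathcal V$. Such a variety is a Taylor variety (see Lemma 4.6 and Theorem 4.8 of [7]). The next corollary extends the equality $[\boldsymbol\alpha]=[\boldsymbol\alpha]_h$ of [11] beyond congruence modular varieties.

**COROLLARY 4.6** *If $\mathcal V$ has a difference term, then $\mathcal V\models[\boldsymbol\alpha]=[\boldsymbol\alpha]_g$ in every arity. In particular, $[\boldsymbol\alpha]$ is symmetric in its arguments.*

**Proof:** It suffices to prove that $[\boldsymbol\alpha]=[\boldsymbol\alpha]_s$. After factoring by $[\boldsymbol\alpha]$ we may assume that $[\boldsymbol\alpha]=0$, and we show that $M(\boldsymbol\alpha)$ is rigid.

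Let $x,y\in M(\boldsymbol\alpha)$ agree off the top and have top values $a$ and $b$. The congruence $\mu$ generated by $(a,b)$ lies below every $\alpha_j$. Since
$$t(y,x,\hat a)=(a,\dots,a,t(b,a,a))\in M(\boldsymbol\alpha),$$
we get $t(b,a,a)=a$. Hence $(a,b)\in[\mu,\mu]$, and $\mu=[\mu,\mu]$. Repeated use of Corollary 4.5 now gives $\mu\leq[\mu,\dots,\mu]\leq[\boldsymbol\alpha]=0$. $\square$

We end the section by showing that the linear commutator cannot be added to Theorem 4.3 when $n=3$. We need a standard fact about the cube groups of Host and Kra (compare [5]). Let $N=\{1,\dots,n\}$. For a group element $g$ and $S\subseteq N$, let $g^{[S]}$ be the cube with value $g$ where $\omega_j=1$ for all $j\in S$, and value $1$ elsewhere.

**LEMMA 4.7** *Let $G_S$, $S\subseteq N$, be subgroups of a group $G=G_\emptyset$ such that $G_N=1$ and $[G_S,G_T]\leq G_{S\cup T}$. The subgroup $R$ of $G^{2^n}$ generated by all $g^{[S]}$ with $g\in G_S$ is rigid.*

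**Proof:** List the subsets as $S_1,\dots,S_{2^n}$ in order of nondecreasing size. Since $[g^{[S]},h^{[T]}]=[g,h]^{[S\cup T]}$, the generators belonging to a final segment of the list generate a normal subgroup of $R$. Hence each member of $R$ is an ordered product $\prod_i g_i^{[S_i]}$ with $g_i\in G_{S_i}$. The last factor is trivial.

If the product has value $1$ off the top, then evaluating it at the characteristic vectors of $S_1,S_2,\dots$ in turn shows that all the other factors are trivial. As $R$ is a group, it is rigid. $\square$

Ivanov, Mikhailov and Wu [6] found that commutator subgroups and products of ideals can differ by $2$–torsion when three normal subgroups are involved. The following example exhibits this phenomenon in our setting.

**Example 4.8** Let $G$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb Z_4$. It has order $64$, and is generated by elements $x,y,z$ of order $4$ with $z$ central and $yx=xyz$. The subgroup $\Phi=\langle x^2,y^2,z\rangle$ is abelian and has index $4$. Put $g_1=x$, $g_2=y$, $g_3=xy$ and $N=\{1,2,3\}$. Define
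$$G_\emptyset=G,\qquad G_{\{j\}}=G_j=\langle g_j\rangle\Phi,\qquad G_{N-\{j\}}=\langle g_j^2,z\rangle,\qquad G_N=1.$$
The hypotheses of Lemma 4.7 hold. Indeed, $G_T\leq G_S$ when $S\subseteq T$, every $G_S$ with $S\neq N$ contains $G'=\langle z\rangle$, and $G_j$ centralizes $G_{N-\{j\}}$.

Let $\mathbf A$ be the expansion of $G$ by three binary operations
$$q_j(g,h)=\begin{cases}g_j^2&\text{if }g\notin G_j\text{ and }h\notin G_j,\\1&\text{otherwise.}\end{cases}$$
Their values lie in $\Phi$, so congruence modulo $G_j$ is a congruence $\alpha_j$ of $\mathbf A$.

Let $R$ be the group from Lemma 4.7. The $j$–edges of its members lie in $\alpha_j$. So for $c,c'\in R$ the cube $q_j(c,c')$ is $j$–flat with values in $G_{N-\{j\}}$. Any such cube is a product of cubes $g^{[S]}$ with $S\subseteq N-\{j\}$ and $g\in G_{N-\{j\}}$, and therefore lies in $R$. Thus $R$ is a subuniverse of $\mathbf A^8$. It contains the generators of $M(\boldsymbol\alpha)$, so $M(\boldsymbol\alpha)$ is rigid and
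$$[\alpha_1,\alpha_2,\alpha_3]_s=0.$$

Now consider $J=J(\boldsymbol\alpha)$, which is a two–sided ideal of the group ring $\mathbb ZG$. Multiplying cubes $h_j^{[\{j\}]}$ with $h_j\in G_j$ shows that $J$ contains the product of $h_1-1$, $h_2-1$ and $h_3-1$ in any order. If $\{j,k,l\}=N$, then
$$q_j\big(g_k^{[\{k\}]},g_l^{[\{l\}]}\big)=(g_j^2)^{[\{k,l\}]}.$$
So $J$ also contains $(g_j^2-1)(h-1)$ for all $h\in G_j$.

Put $P(t)=(t^2-1)(t-1)=t^3-t^2-t+1$. Then $J$ contains $P(x)$, $P(y)$, $P(xy)$, $(x^2-1)(y^2-1)$ and $(x-1)(xy-1)(y-1)$. Expanding the products, without ever commuting $x$ and $y$, gives
$$\begin{aligned}x^3y^3-x^2y^2-xy+1={}&P(x)y^3+(x^2+x-1)P(y)\\&+(x^2-1)(y^2-1)-(x-1)(xy-1)(y-1).\end{aligned}$$
So the left side belongs to $J$. Subtract it from $P(xy)$. Since $(xy)^2=x^2y^2z$ and $(xy)^3=x^3y^3z^3$, we obtain
$$x^3y^3(z^3-1)-x^2y^2(z-1)\in J.\tag{4.2}$$
For $h\in G_3$ we have
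$$xy(z-1)(h-1)=\big((y-1)(x-1)-(x-1)(y-1)\big)(h-1)\in J,$$
and so $(z-1)(h-1)\in J$. Both $x^3y^3$ and $x^2y^2$ lie in $G_3$. Hence (4.2) reduces to $z^3-z\in J$. By Lemma 2.5 (2), $[\alpha_1,\alpha_2,\alpha_3]_\ell\neq0$.

## 5 Further Remarks

In arities $n\geq4$ the linear commutator can exceed the symmetric commutator even at the tuple $(1,\dots,1)$. Let $G$ be a group with lower central series $\gamma_n(G)$, and let $I$ be the augmentation ideal of $\mathbb ZG$. The $n$–th dimension subgroup is $D_n(G)=G\cap(1+I^n)$. Rips [14] for $n=4$, and Gupta [4] for every $n\geq4$, constructed groups with $D_n(G)\neq\gamma_n(G)$. Factoring by $\gamma_n(G)$, we may assume that $\gamma_n(G)=1\neq D_n(G)$.

Lemma 4.7, with $G_S=\gamma_{|S|}(G)$ for $S\neq\emptyset$, shows that the $n$–ary commutator $[1,\dots,1]_s$ of such a group is $0$. On the other hand, $I^n$ is spanned by the elements
$$(g_1-1)\cdots(g_n-1)=\partial\big(g_1^{[\{1\}]}\cdots g_n^{[\{n\}]}\big),$$
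so $[1,\dots,1]_\ell$ collapses $D_n(G)$. Together with Example 4.8, this shows that the equation $[\boldsymbol\alpha]_s=[\boldsymbol\alpha]_\ell$ holds in all Taylor varieties only for $n=2$.

These examples leave the case of three equal congruences. There equality holds. The proof adapts the method of polynomial maps used for the third dimension subgroup (see [13]).

**THEOREM 5.1** *Every algebra satisfies $[\theta,\theta,\theta]_g=[\theta,\theta,\theta]_\ell$. Hence every Taylor algebra satisfies $[\theta,\theta,\theta]=[\theta,\theta,\theta]_\ell$.*

**Proof:** Let $(a,b)\in[\theta,\theta,\theta]_\ell$, and let $C$ and $G$ be as in (2.2). Write $H_2,K_2$ and $H_3,K_3$ for the groups defined there for $(\theta,\theta)$ and $(\theta,\theta,\theta)$. The two–dimensional faces of members of $H_3$ are exactly the members of $H_2$, so $K_3\leq K_2$. Taking the commutator of $k^{[\{1,2\}]}$ and $g^{[\{3\}]}$, for $k\in K_2$ and $g\in G$, gives $[K_2,G]\leq K_3$.

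Since $J(\theta,\theta,\theta)\subseteq J(\theta,\theta)$, the proof of Theorem 2.6 shows that $b\in K_2$. It also shows that $G'\leq K_2$, because here $N_1=N_2=G$.

Suppose that $b\notin K_3$. Choose a homomorphism $\chi\colon K_2\to\mathbb Q/\mathbb Z$ with $\chi(K_3)=0$ and $\chi(b)\neq0$. Then $\chi(xyx^{-1}y^{-1})$ defines an alternating bilinear form on the abelian group $V=G/K_2$.

The map $\Lambda^2V\to V\otimes V$ sending $x\wedge y$ to $x\otimes y-y\otimes x$ is injective. This is clear for finite direct sums of cyclic groups, and follows in general by direct limits. Since $\mathbb Q/\mathbb Z$ is divisible, there is therefore a bilinear form $\beta$ on $V$, which we also regard as a function on $G\times G$, such that
$$\beta(x,y)-\beta(y,x)=\chi(xyx^{-1}y^{-1}).$$

Make $E=G\times\mathbb Q/\mathbb Z$ into a group by the rule $(x,s)(y,t)=(xy,s+t+\beta(x,y))$. The subgroup $D=\{(k,\chi(k))\mid k\in K_2\}$ contains $E'$ and meets $\{1\}\times\mathbb Q/\mathbb Z$ trivially. Using divisibility again, choose a homomorphism $\rho\colon E\to\mathbb Q/\mathbb Z$ with $\rho(D)=0$ and $\rho(1,s)=s$. The function $\varphi(x)=-\rho(x,0)$ extends $\chi$ and satisfies
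$$\varphi(xy)=\varphi(x)+\varphi(y)+\beta(x,y).$$

For $c\in H_3$ put $\psi(c)=\sum_\omega(-1)^{3-|\omega|}\varphi(c_\omega)$. Each two–dimensional face $x$ of $c$ satisfies $\kappa(x)\in K_2$, so modulo $K_2$ the cube $c$ is an affine function of $\omega$. Hence for $c,c'\in H_3$ the function $\omega\mapsto\beta(c_\omega,c'_\omega)$ has degree at most two, and its alternating sum is $0$. Thus $\psi$ is a homomorphism.

This homomorphism vanishes on cubes which are flat in some direction, and on the cubes $(1,\dots,1,k)$ with $k\in K_3$. The construction of $\kappa$ shows that these generate $H_3$, so $\psi=0$. The linear extension of $\varphi|_C$ to $\mathbb ZC$ therefore kills $\partial c$ for every $c\in M(\theta,\theta,\theta)\cap C^8$, and hence kills $b-a$. But $\varphi(a)=0$ and $\varphi(b)=\chi(b)\neq0$.

This contradiction shows that $b\in K_3$, so $(a,b)\in[\theta,\theta,\theta]_g$. The second assertion follows from Theorem 4.3. $\square$

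It follows that a $2$–step supernilpotent Taylor algebra $\mathbf A$ is a subreduct of $\mathbf A^*/[1,1,1]$. So the group in Corollary 4.4 can be chosen abelian when $k=2$, just as it can when $k=1$.

This fails for every $k\geq3$. In a $k$–step supernilpotent expansion of an abelian group, the alternating sum of each $(k+1)$–cube in $M(1,\dots,1)$ is zero, by the calculation in Lemma 2.5 (2). Every subreduct therefore has vanishing $(k+1)$–ary linear commutator, and the groups of Rips and Gupta do not.

We have not determined how much noncommutativity is needed at arbitrary tuples. The construction of $\mathbf A^\#$ can be carried out with the free groups of any nontrivial variety of groups. We do not know whether for each $n\geq3$ there is a number $c$ such that Theorem 4.3 remains true in arity $n$ when free nilpotent groups of class $c$ are used.

## References

[1] E. Aichinger and N. Mudrinski, *Some applications of higher commutators in Mal'cev algebras*, Algebra Universalis **63** (2010), 367–403.

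[2] J. Brakensiek, V. Guruswami, B. M. P. Jansen, V. Lagerkvist and M. Wahlström, *The richness of CSP non-redundancy*, arXiv:2507.07942.

[3] A. Bulatov, *On the number of finite Mal'tsev algebras*, Contributions to General Algebra **13**, Heyn, Klagenfurt, 2001, 41–54.

[4] N. Gupta, *The dimension subgroup conjecture*, Bull. London Math. Soc. **22** (1990), 453–456.

[5] B. Host and B. Kra, *Parallelepipeds, nilpotent groups and Gowers norms*, Bull. Soc. Math. France **136** (2008), 405–437.

[6] S. O. Ivanov, R. Mikhailov and J. Wu, *Homotopy theory and generalized dimension subgroups*, arXiv:1506.08324.

[7] K. A. Kearnes and Á. Szendrei, *The relationship between two commutators*, Internat. J. Algebra Comput. **8** (1998), 497–531; arXiv:math/9604246.

[8] M. Moore and A. Moorhead, *Supernilpotence need not imply nilpotence*, arXiv:1808.04858.

[9] A. Moorhead, *Higher commutator theory for congruence modular varieties*, arXiv:1610.07087.

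[10] A. Moorhead, *Supernilpotent Taylor algebras are nilpotent*, Trans. Amer. Math. Soc. **374** (2021), 1229–1276.

[11] A. Moorhead, *Higher Kiss terms*, arXiv:2006.06845.

[12] J. Opršal, *A relational description of higher commutators in Mal'cev varieties*, Algebra Universalis **76** (2016), 367–383.

[13] I. B. S. Passi, *Group Rings and Their Augmentation Ideals*, Lecture Notes in Mathematics **715**, Springer, 1979.

[14] E. Rips, *On the fourth integer dimension subgroup*, Israel J. Math. **12** (1972), 342–346.

[15] O. V. Sipacheva, *Compacta with a continuous Mal'tsev operation and retracts of topological groups*, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. (1991), no. 1, 33–36.

[16] W. Taylor, *Varieties obeying homotopy laws*, Canad. J. Math. **29** (1977), 498–527.
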